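\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Wegner estimate for log-concave matrices]{Wegner Estimate and Invertibility for Symmetric Log-Concave Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a real symmetric $N\times N$ random matrix with a centered, isotropic, jointly log-concave distribution, scaled so that its entries have variance of order $1/N$. No independence, unconditionality or invariance is assumed. We prove that, up to powers of $\log N$, the density of states is bounded near the origin on all polynomial scales, and that the expected number of eigenvalues in an arbitrary interval $I$ of length $|I|\geq N^{-D}$ is at most $\min\{N|I|^{1/2},N^2|I|\}$. Both estimates are optimal up to the logarithms. It follows that the least singular value of $H$ is at least $N^{-1}(\log N)^{-b}$ with high probability.
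\end{abstract}

\maketitle

\section{Introduction}

Let $\SSS$ be the space of real symmetric $N\times N$ matrices, with the scalar product $\langle A,B\rangle=\Tr AB$. We write $|A|$ for the Hilbert--Schmidt norm and $\|A\|$ for the operator norm. Fix $\kappa\geq1$. We consider a random matrix $H$ having a log-concave density on $\SSS$, such that
\begin{equation}\label{e:cov}
\kappa^{-1}|A|^2\leq N\Var\langle H,A\rangle\leq\kappa|A|^2\qquad\text{for all }A\in\SSS,
\end{equation}
and
\begin{equation}\label{e:mean}
\E H=0 .
\end{equation}
For example, $\sqrt N H$ may be uniformly distributed on an arbitrary convex body of $\SSS$ in isotropic position. Let $\lambda_1\leq\dots\leq\lambda_N$ be the eigenvalues of $H$, and let $\NN_I$ be the number of eigenvalues in an interval $I$. Throughout the paper, $\ell=\log N$.

We are interested in upper bounds on $\NN_I$ for short intervals, known as Wegner estimates \cite{W}, and in particular in the distance from the spectrum to the origin. For the Gaussian orthogonal ensemble (GOE), $\E\NN_I\leq CN|I|$. In our class this cannot hold at every energy. A centered Wishart matrix satisfies \eqref{e:cov} and \eqref{e:mean}, and its eigenvalues accumulate at a hard edge with spacing $N^{-2}$. In particular the semicircle law fails in general, and there is no universal limiting density with which the spectrum could be compared.

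\bigskip

For symmetric matrices with independent entries much is known. Wegner estimates on all scales were proved for Wigner ensembles with smooth densities in \cite{ESY,MS}, and for arbitrary deterministic shifts of the GOE in \cite{APSSS}. Bounds on the inverse for shifted matrices with continuous entries were obtained in \cite{FV,Bo}. The least singular value for general subgaussian entries was studied in \cite{V,CJMS}. For correlated entries, local laws hold under decay assumptions on the cumulants \cite{EKS}.

Replacing independence by convexity has succeeded mainly for matrices without symmetry whose columns or rows remain independent; see \cite{AGLPT,T} for invertibility and \cite{MM} for a recent local law. The work closest to ours is that of Fernandez, Livshyts and Mui \cite{FLM}. They proved sharp bounds on the least singular value of a jointly log-concave isotropic matrix which is tall, or square and unconditional, or has independent columns. They left open whether the Gaussian order of magnitude persists for a general square matrix, and they identified the obstacle: conditioning on all columns but one destroys isotropy. The same obstacle rules out the usual Schur complement argument for symmetric matrices.

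In this paper we answer the symmetric version of their question, up to logarithmic factors, and we determine the worst possible concentration of eigenvalues over all energies. We know of no earlier estimate of the correct order for this class. Matrices without symmetry are not considered here.

\bigskip

For $z=E+i\eta$ with $\eta>0$, we put
\[
G(z)=(H-z)^{-1},\qquad m(z)=\frac1N\Tr G(z)=\frac1N\sum_{j=1}^N\frac1{\lambda_j-z}.
\]
In all the theorems below, $D>0$ is arbitrary, $N\geq N_0(\kappa,D)$, and $b$ is an absolute constant which we have not tried to optimize. In Theorems \ref{t:force}--\ref{t:inv}, $H$ is any log-concave matrix satisfying \eqref{e:cov} and \eqref{e:mean}.

The quantity $-\Re m$ is the force that the eigenvalues exert on a test charge at $z$. Our first result says that this force cannot point strongly towards the origin. It takes the place of a self-consistent equation, and it is proved in Section \ref{s:force}.

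\begin{theorem}\label{t:force}
With probability at least $1-N^{-D}$, the following holds for all $z=E+i\eta$ with $N^{-3}\leq\eta\leq1$. Set
\[
\Theta(z)=\ell^{29}\Big(1+\sqrt{\frac{\Im m(z)}{N\eta}}\Big).
\]
Then $\Re m(z)\leq\Theta(z)$ if $E\geq-\ell^{-12}$, and $\Re m(z)\geq-\Theta(z)$ if $E\leq\ell^{-12}$.
\end{theorem}

Near the origin both inequalities apply. Elsewhere, large values of $m$ are essentially confined to a quadrant, which allows at most an inverse square root singularity. In Section \ref{s:count} we deduce the following bounds.

\begin{theorem}\label{t:count}
With probability at least $1-N^{-D}$, every interval $I\subset\R$ satisfies
\[
\NN_I\leq\ell^b\big(1+N|I|^{1/2}\big),
\]
and every interval $I\subset[-\ell^{-13},\ell^{-13}]$ satisfies $\NN_I\leq\ell^b(1+N|I|)$.
\end{theorem}

The next result covers intervals much shorter than the eigenvalue spacing. Its proof is in Section \ref{s:wegner}.

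\begin{theorem}[Wegner estimate]\label{t:wegner}
Let $I$ be an interval with $|I|\geq N^{-D}$. Then
\[
\E\NN_I\leq\ell^b\min\{N|I|^{1/2},\,N^2|I|\}.
\]
If $I\subset[-\ell^{-13},\ell^{-13}]$, then $\E\NN_I\leq\ell^bN|I|$.
\end{theorem}

\begin{theorem}[Invertibility]\label{t:inv}
For every $\ve\in(0,1)$,
\[
\PP\Big(\min_j|\lambda_j|\leq\frac{\ve}{N\ell^b}\Big)\leq\ve+N^{-D},\qquad
\PP\Big(\|H\|\,\|H^{-1}\|\geq\frac{N\ell^b}{\ve}\Big)\leq\ve+N^{-D}.
\]
\end{theorem}

For the matrix $\sqrt NH$, whose entries are of order one, Theorem \ref{t:inv} gives a least singular value of at least $N^{-1/2}\ell^{-b}$. The GOE shows that this bound, and the bounds near the origin in Theorems \ref{t:count} and \ref{t:wegner}, are optimal up to $\ell^b$. So is the bound at general energies.

\begin{theorem}[Optimality]\label{t:opt}
There are a log-concave matrix satisfying \eqref{e:cov} with $\kappa=1$ and \eqref{e:mean}, and an energy $E_*\in[-1,0]$, such that
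\[
\E\NN_{[E_*,E_*+s]}\geq c\min\{Ns^{1/2},\,N^2s\}\qquad\text{for all }0<s\leq1,
\]
where $c>0$ is an absolute constant.
\end{theorem}

The example also shows that \eqref{e:mean} cannot be dropped from Theorem \ref{t:inv}, since the least singular value of $H-E_*$ is of order $N^{-2}$. This is in contrast with the shifted GOE \cite{APSSS}. We do not determine the optimal power of the logarithm, nor whether the density of states is bounded up to logarithms throughout the interior of the spectrum.

\bigskip

The proofs never condition on a minor. We sample an approximate eigenvector $v$ of $H$ from a Gaussian distribution, and then hold $v$ fixed. For fixed $v$ the vector $Hv$ is an $N$-dimensional log-concave marginal. Using optimal transport, we move $H$ towards the convex set on which $Hv\approx av$, for a small number $a$. This costs an entropy of order $N\ell^2$, although $\SSS$ has dimension of order $N^2$. The infinitesimal move gives Theorem \ref{t:force}, and a finite move gives Theorem \ref{t:wegner}.

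\section{Notation and basic tools}

\subsection{Conventions}

We always assume that $N$ is large. The constants $c,C>0$ depend at most on $\kappa$. We fix the parameters
\[
R=\ell^3,\qquad r=\ell^{-11},\qquad t=\ell^{-23},\qquad\beta=e^{-\ell^{3/2}},\qquad K=N\ell^2 .
\]
A quantity is \emph{negligible} if it is $O(N^{-q})$ for every $q$, uniformly over the distributions and spectral parameters under consideration.

Let $\LL(\kappa)$ be the class of log-concave laws on $\SSS$ satisfying \eqref{e:cov}, with arbitrary mean. A law $\nu\in\LL(2\kappa)$ with density $e^{-V}$ is called \emph{regular} if $V(H)-tN|H|^2/2$ is convex and the mean $M$ of $\nu$ satisfies $\|M\|\leq r/4$.

\subsection{A Gaussian formula for $m$}

For $z=E+i\eta$ and $v\in\R^N$, define
\[
\gamma_z(H,v)=(2\pi)^{-N/2}\,|\det(H-z)|\,\exp\Big(-\frac12|(H-E)v|^2-\frac12\eta^2|v|^2\Big).
\]
As a function of $v$, this is the centered Gaussian density with covariance $((H-E)^2+\eta^2)^{-1}$. Hence
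\begin{equation}\label{e:gauss}
\begin{gathered}
\int\langle(H-E)v,v\rangle\,\gamma_z\,dv=N\Re m,\qquad
\int|v|^2\gamma_z\,dv=|G|^2=\frac{N\Im m}{\eta},\\
\int|(H-E)v|^2\gamma_z\,dv\leq N .
\end{gathered}
\end{equation}

\subsection{Properties of log-concave matrices}

We use two results on a log-concave vector $Y\in\R^n$, $n\geq2$, with nonsingular covariance $\Sigma$.
\begin{itemize}
\item[(P)] Klartag \cite{K}: $\Var f(Y)\leq C\log n\,\|\Sigma\|\,\E|\nabla f(Y)|^2$ for smooth $f$.
\item[(S)] Klartag and Lehec \cite{KL}: the density of $Y$ is at most $C^n(\det\Sigma)^{-1/2}$.
\end{itemize}
The recent dimension-free form of (P), see \cite{BKL}, is not needed.

The next lemma is obtained by stochastic localization. The comparison with a Gaussian in its proof follows Eldan and Lehec \cite{EL} and Bizeul and Klartag \cite{BK}.

\begin{lemma}\label{l:loc}
Let $H$ have a law in $\LL(\kappa)$, with mean $M$.
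\begin{itemize}
\item[(i)] $\PP(\|H-M\|>R)\leq e^{-\ell^2}$.
\item[(ii)] If $\WW$ is a finite $\ve$-separated subset of the Hilbert--Schmidt unit ball, then
\[
\E\max_{W\in\WW}\langle H-M,W\rangle\geq N^{-1/2}\big(c\,\ell^{-2}\ve\sqrt{\log\#\WW}-1\big).
\]
\item[(iii)] If $M=0$, the law of $H$ is a mixture of probability measures in which the regular ones have total weight at least $1-e^{-\ell^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $X=\sqrt N(H-M)$, and let $d=\dim\SSS$. Stochastic localization \cite{E,LV,KLs} provides a martingale of probability measures
\[
\mu_s(dx)\propto e^{\langle\theta_s,x\rangle-s|x|^2/2}\mu(dx),\qquad\mu_0=\mu,
\]
whose means $b_s$ and covariances $A_s$ satisfy
\[
db_s=A_s\,dB_s,\qquad dA_s=\sum_{i=1}^dT_{i,s}\,dB^i_s-A_s^2\,ds .
\]
Here $B$ is a standard Brownian motion in $\SSS\cong\R^d$, and $T_{i,s}=\int y_i\,(y\otimes y)\,d\mu_s$ with $y=x-b_s$.

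For a unit vector $\theta\in\R^d$, put $T_\theta=\sum_i\theta_iT_{i,s}$. By the symmetry of third moments, $\langle\theta,\sum_iT_{i,s}^2\theta\rangle=|T_\theta|^2$. By Cauchy--Schwarz and (P),
\[
|T_\theta|^2=\int\langle y,\theta\rangle\langle T_\theta y,y\rangle\,d\mu_s
\leq\|A_s\|^{1/2}\big(C\ell\,\|A_s\|^2|T_\theta|^2\big)^{1/2}.
\]
Thus $\|\sum_iT_{i,s}^2\|\leq C\ell\|A_s\|^3$.

Let $\tau$ be the first time at which $\|A_s-A_0\|=1/(2\kappa)$, and let $s_0=\ell^{-4}$. Up to time $\tau$ we have $1/(2\kappa)\leq A_s\leq2\kappa$. Let $Y_s$ be the martingale part of $A_{s\wedge\tau}-A_0$. The second derivative of $Y\mapsto\Tr e^{\lambda Y}$ in a direction $T$ is at most $\lambda^2\Tr(e^{\lambda Y}T^2)$. Hence $e^{-C\lambda^2\ell s}\Tr e^{\lambda Y_s}$ is a supermartingale for each real $\lambda$. The drift of $A_s$ contributes at most $4\kappa^2s_0\leq1/(4\kappa)$ up to time $s_0\wedge\tau$. Optimizing over $\lambda$, we obtain
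\begin{equation}\label{e:tau}
\PP(\tau\leq s_0)\leq2d\,e^{-c\ell^3}.
\end{equation}

Put $\tilde A_s=A_s$ for $s\leq\tau$ and $\tilde A_s=A_0$ afterwards, and let $\tilde b_s=\int_0^s\tilde A_u\,dB_u$. For $|W|=1$, the variable $\langle\tilde b_s,W\rangle$ is subgaussian with variance proxy $4\kappa^2s$. Under $\mu_s$, which is $s$-strongly log-concave, $\langle x-b_s,W\rangle$ is subgaussian with variance proxy $1/s$. We take $W=uu^T$, with $u$ in a $1/4$-net of the unit sphere of cardinality at most $9^N$. This gives
\[
\PP\big(\|\tilde b_s\|>C\sqrt{Ns}\big)\leq e^{-N},\qquad
\mu_s\big(\|x-b_s\|>C\sqrt{N/s}\big)\leq e^{-N}.
\]
Together with \eqref{e:tau}, the choice $s=s_0$ proves (i). The choice $s=t$ proves (iii), because $\mu=\E\mu_t$ and $C\sqrt t\leq r/4$.

For (ii), let $\varphi(x)=\max_{W\in\WW}\langle x,W\rangle$, a convex $1$-Lipschitz function. By Jensen's inequality and \eqref{e:tau},
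\[
\E\varphi(X)\geq\E\varphi(b_{\tau\wedge s_0})\geq\E\varphi(\tilde b_{s_0})-1 .
\]
The function $\psi(s,x)=\E\varphi(x+B_{s_0-s}/(2\kappa))$ is convex in $x$, and $\tilde A_s\geq1/(2\kappa)$. By It\^o's formula, $\psi(s,\tilde b_s)$ is therefore a submartingale. So $\E\varphi(\tilde b_{s_0})\geq\E\varphi(B_{s_0})/(2\kappa)$. By Sudakov's minoration, the right side is at least $c\sqrt{s_0}\,\ve\sqrt{\log\#\WW}$.
\end{proof}

\subsection{A transport inequality}

The following lemma records what McCann's proof of the Pr\'ekopa--Leindler inequality \cite{Mc} gives for a strongly log-concave measure. Its two consequences are versions of inequalities of Maurey \cite{Ma} and Cordero-Erausquin \cite{CE}.

\begin{lemma}\label{l:transport}
Let $\nu$ be regular, and let $\mathcal A\subset\SSS$ be compact and convex with $\nu(\mathcal A)\geq e^{-K}$. There is a measurable map $T:\SSS\to\mathcal A$ such that $\xi(H)=T(H)-H$ satisfies
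\begin{equation}\label{e:tr}
\int g(H+\delta\xi)\,e^{tN\delta(1-\delta)|\xi|^2/2}\,d\nu\leq e^{\delta K}\int g\,d\nu
\end{equation}
for all $0\leq\delta<1$ and all measurable $g\geq0$. In particular,
\begin{equation}\label{e:exp}
\int e^{tN|\xi|^2/8}\,d\nu\leq e^{K/2}.
\end{equation}
If $g\geq0$ is $C^1$ and $\nabla g$ grows at most polynomially, then
\begin{equation}\label{e:tan}
\int\langle\nabla g,\xi\rangle\,d\nu\leq K\int g\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the Brenier map from $\nu$ to $\nu(\,\cdot\,|\mathcal A)$, and put $T_\delta=(1-\delta)\mathrm{id}+\delta T$. We use the following facts from \cite[Section 4]{Mc}. For $\nu$-almost every $H$, the map $T$ has a positive definite derivative in the sense of Alexandrov, and
\[
e^{-V(T(H))}\det\nabla T(H)=\nu(\mathcal A)\,e^{-V(H)}.
\]
Moreover, for $h\geq0$, the integral of $h(T_\delta)\det\nabla T_\delta$ over these points is at most $\int h\,dH$.

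We have $\det\nabla T_\delta\geq(\det\nabla T)^\delta$. Strong convexity of $V$ then gives
\[
e^{-V(T_\delta(H))}\det\nabla T_\delta(H)\geq\nu(\mathcal A)^\delta\,e^{-V(H)}\,e^{tN\delta(1-\delta)|\xi|^2/2}.
\]
Taking $h=ge^{-V}$ proves \eqref{e:tr}. The case $g=1$, $\delta=1/2$ is \eqref{e:exp}. For \eqref{e:tan}, we drop the exponential factor on the left of \eqref{e:tr} and differentiate at $\delta=0$. Dominated convergence applies because $T$ is bounded and $\nu$ has all moments.
\end{proof}

\section{An estimate for the images of approximate eigenvectors}

In this section $\nu$ is regular with mean $M$. We show that, if $u$ is an approximate eigenvector of a typical matrix, then the set on which $Hu\approx au$ has measure at least $e^{-K}$. Such a bound can fail for special directions $u$, so we must show that approximate eigenvectors avoid them.

Let $\bar\nu$ be $\nu$ conditioned on $\|H-M\|\leq R$. This measure is log-concave, and by Lemma \ref{l:loc}(i) the conditioning event has probability at least $1-e^{-\ell^2}$. A unit vector $u$ is called \emph{bad} if there is a unit vector $w$ with
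\begin{equation}\label{e:bad}
\bar\nu\big(\langle w,(H-M)u\rangle>r\big)\leq e^{-2N},
\end{equation}
and \emph{good} otherwise. The bad unit vectors form a closed set. A vector $v\neq0$ is called good or bad according to $v/|v|$.

\begin{lemma}\label{l:target}
Let $v$ be good and let $a=\pm r/2$. Then the compact convex set
\[
\mathcal A(v,a)=\{H\in\SSS:\ \|H\|\leq2R,\ |Hv-av|\leq\beta|v|\}
\]
has $\nu$-measure at least $e^{-K}$.
\end{lemma}

\begin{proof}
We may assume that $|v|=1$. Under $\bar\nu$, the vector $(H-M)v$ has a log-concave density $p$, supported in the ball of radius $R$. Let $p_*=\sup p$, and consider the convex set $\mathcal D=\{p\geq e^{-6N}p_*\}$.

We first recall a standard bound on the mass outside a level set (see \cite{KM}). Integrating $\sqrt{p(y)p(y_0)}\leq p((y+y_0)/2)$ over $y$ gives $\int\sqrt p\leq2^Np_*^{-1/2}$. Hence
\[
\int_{\mathcal D^c}p\leq2^Ne^{-3N}\leq e^{-2N}.
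\]
If a point of norm less than $r$ were outside $\mathcal D$, a separating hyperplane would provide a vector $w$ as in \eqref{e:bad}. So $\mathcal D$ contains the open ball of radius $r$. Since $|av-Mv|\leq3r/4$, it contains the ball of radius $\beta$ around $av-Mv$. Also, $p_*$ is at least the inverse volume of the ball of radius $R$. Therefore
\[
\nu(\mathcal A(v,a))\geq\tfrac12e^{-6N}(\beta/R)^N\geq e^{-K}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:good}
For $|E|\leq3R$, let $\Omega_E$ be the set of matrices $H$ such that $\|H\|\leq2R$ and every unit vector $u$ with $|(H-E)u|\leq1/\ell$ is good. Then $\nu(\Omega_E^c)\leq2e^{-\ell^2}$.
\end{proposition}

\begin{proof}
For unit vectors $u,w$, put $u\circ w=(uw^T+wu^T)/2$. Then $\langle w,Hu\rangle=\langle H,u\circ w\rangle$ and $1/2\leq|u\circ w|^2\leq1$. Let $\WW_0$ be the set of matrices $u\circ w$ for which \eqref{e:bad} holds, and let $\ve_0=\ell^{-8}$.

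We claim that $\WW_0$ contains an $\ve_0$-net of cardinality at most $e^N$. Otherwise it has an $\ve_0$-separated subset $\WW$ of cardinality $\lceil e^N\rceil$. By \eqref{e:bad} and a union bound, $\max_{W\in\WW}\langle H-M,W\rangle\leq r$ outside an event of $\nu$-probability at most $2e^{-N}+e^{-\ell^2}$. Since $\E|H-M|^2\leq2\kappa N$, the expectation of this maximum is at most $2r=2\ell^{-11}$. By Lemma \ref{l:loc}(ii) it is at least $c\ell^{-10}-N^{-1/2}$. This contradiction proves the claim.

Let $u$ be bad, with corresponding vector $w$, and let $u_0\circ w_0$ be a point of the net within distance $\ve_0$ of $u\circ w$. Let $P$ be the orthogonal projection onto $\{u_0,w_0\}^\perp$. Then $|P(u\circ w)|\leq\ve_0$. The vectors $s_\pm=u\pm w$ are eigenvectors of $u\circ w$, with eigenvalues $\pm|s_\pm|^2/4$. Hence
\[
|Ps_\pm|^2\leq|s_\pm|\,|Ps_\pm|\leq4\ve_0,
\]
and so $|Pu|\leq2\sqrt{\ve_0}$. We now take a $\sqrt{\ve_0}$-net in the unit sphere of each of the spaces $\operatorname{span}\{u_0,w_0\}$. This produces a deterministic set $\mathcal U$ of at most $e^{2N}$ unit vectors, such that every bad unit vector is within distance $5\ell^{-4}$ of $\mathcal U$.

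Suppose that $\|H\|\leq2R$ and that some bad unit vector $u$ satisfies $|(H-E)u|\leq1/\ell$. Since $\|H-E\|\leq5\ell^3$, some $u_1\in\mathcal U$ satisfies $|(H-E)u_1|\leq26/\ell$. For fixed $u_1$, the vector $\sqrt NHu_1$ is log-concave with covariance at least $1/(4\kappa)$. By (S), the last inequality has probability at most $(C/\ell)^N$. A union bound over $\mathcal U$ and Lemma \ref{l:loc}(i) complete the proof.
\end{proof}

If $H\in\Omega_E$, every bad $v$ satisfies $|v|\leq\ell\,|(H-E)v|$. From \eqref{e:gauss} we obtain, for $z=E+i\eta$ and $H\in\Omega_E$,
\begin{equation}\label{e:badint}
\int_{v\text{ bad}}|v|^2\gamma_z\,dv\leq\ell^2N,\qquad
\int_{v\text{ bad}}|\langle(H-E)v,v\rangle|\,\gamma_z\,dv\leq\ell N .
\end{equation}

\section{The real part of the Stieltjes transform: Proof of Theorem \ref{t:force}}
\label{s:force}

By Lemma \ref{l:loc}(iii), it is enough to prove the conclusion for a regular law $\nu$, up to an event of negligible probability. Regularity is preserved by $H\mapsto-H$, so we only prove the upper bound on $\Re m$.

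Fix $z=E+i\eta$ with $-r/4\leq E\leq3R$ and $N^{-3}\leq\eta\leq1$. Define
\[
S=N+|G|,\qquad Z=\frac{\Re\Tr G}{S}.
\]
We will show that $\nu(Z\geq B)$ is negligible, where $B=\ell^{28}$.

The gradients of $\Re\Tr G$ and of $|G|$ with respect to $H$ have norm at most $|G|^2$. Hence $|\nabla Z|\leq(1+|Z|)|G|$. Let $p=\lceil\ell^2\rceil$ and
\[
\Phi=F(Z),\qquad F(x)=\frac{x_+^p}{B^p+x_+^p}.
\]
We have $(1+x)F'(x)\leq2pF(x)$ for $x\geq1$, and $(1+|x|)F'(x)\leq e^{-\ell^2}$ for $x\leq1$. Therefore
\begin{equation}\label{e:gradPhi}
\Phi|G|+|\nabla\Phi|\leq\big(3p\,\Phi+e^{-\ell^2}\big)|G| .
\end{equation}

Fix a good vector $v$, and let $a=-r/2$, so that $E-a\geq r/4$. By Lemma \ref{l:target}, we may apply Lemma \ref{l:transport} to $\mathcal A(v,a)$. Let $T$ and $\xi$ be the resulting maps, and write $\gamma=\gamma_z(H,v)$. Differentiation gives
\[
\langle\nabla\log\gamma,\xi\rangle=\Tr\big((\Re G)\,\xi\big)-\langle(H-E)v,\xi v\rangle .
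\]
Since $T(H)\in\mathcal A(v,a)$, we have $\xi v=(a-E)v-(H-E)v+e$ with $|e|\leq\beta|v|$. Using $|y|^2-\langle y,e\rangle\geq-|e|^2$ with $y=(H-E)v$, we get
\[
\langle\nabla\log\gamma,\xi\rangle\geq(E-a)\langle(H-E)v,v\rangle-\beta^2|v|^2-|G|\,|\xi| .
\]
We insert this bound in \eqref{e:tan}, with $g=\Phi\gamma$, and use \eqref{e:gradPhi}. The result is
\begin{equation}\label{e:key}
\begin{split}
(E-a)\int\Phi\,\langle(H-E)v,v\rangle\,\gamma\,d\nu\leq{}&\int\Phi\,(K+\beta^2|v|^2)\,\gamma\,d\nu\\
&+\int\big(3p\,\Phi+e^{-\ell^2}\big)|G|\,|\xi|\,\gamma\,d\nu .
\end{split}
\end{equation}

Next we remove $\xi$ from this inequality. Let $\rho=\ell^{14}$. Since $\|H\|\leq2R+|\xi|$,
\[
\gamma\leq(2\pi)^{-N/2}(6R+|\xi|)^Ne^{-\eta^2|v|^2/2}.
\]
For $s\geq\rho$ we have $s(6R+s)^N\leq e^{tNs^2/16}$, and $t\rho^2=\ell^5$. By \eqref{e:exp},
\[
\int_{|\xi|>\rho}|\xi|\,\gamma\,d\nu\leq e^{K/2-N\ell^5/16}\,(2\pi)^{-N/2}e^{-\eta^2|v|^2/2}.
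\]
The integral of the right side over $v\in\R^N$ is $e^{K/2-N\ell^5/16}\eta^{-N}\leq e^{-N}$. Also, $|G|\leq N^4$. So in \eqref{e:key} we can replace $|\xi|$ by $\rho$, at the price of an explicit term whose integral over $v$ is negligible. The resulting inequality no longer involves the transport map.

We divide it by $E-a$ and integrate over all good $v$. On the right side we extend the integral to all $v$. On the left side we add the bad vectors, using \eqref{e:badint} on $\Omega_E$, and Proposition \ref{p:good} with the bound $\int|\langle(H-E)v,v\rangle|\gamma\,dv\leq N/\eta$ on its complement. By \eqref{e:gauss}, we obtain
\begin{align*}
\E[\Phi ZS]&\leq\Big(\ell N+\frac{4K}r\Big)\E\Phi+\frac{12p\rho}{r}\,\E[\Phi|G|]+\text{negligible}\\
&\leq B_0\,\E[\Phi S]+\text{negligible},
\end{align*}
where $B_0=30\ell^{27}$.

Consider the random variable $\Phi\,(Z-B_0)S$. It is nonnegative if $Z\geq B_0$, and at least $1$ if $Z\geq B$. If $Z<B_0$, it is at least $-(B_0/B)^pB_0S$, which is negligible. It follows that $\nu(Z\geq B)$ is negligible, as claimed.

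Finally, we take a union bound over a grid of mesh $N^{-20}$. The functions $\Tr G$ and $|G|$ are $N^7$-Lipschitz in $z$ in the region considered. Thus, outside an event of negligible probability,
\[
\Re\Tr G\leq2B(N+|G|)\qquad\text{for all }-r/4\leq E\leq3R,\quad N^{-3}\leq\eta\leq1 .
\]
For $E>3R$ this inequality is trivial on the event $\|H\|\leq2R$. Since $|G|^2/N^2=\Im m/(N\eta)$, $2B\leq\ell^{29}$ and $r/4\geq\ell^{-12}$, the theorem follows. \qed

\section{Counting eigenvalues: Proof of Theorem \ref{t:count}}
\label{s:count}

This section is deterministic. We assume the conclusion of Theorem \ref{t:force} and prove that
\begin{align}
\Im m(E+i\eta)&\leq\ell^{61}&&\text{for }|E|\leq\ell^{-13},\ \eta\geq N^{-1},\label{e:center}\\
\Im m(E+i\eta)&\leq\ell^{61}\eta^{-1/2}&&\text{for }E\in\R,\ \eta\geq N^{-2}.\label{e:all}
\end{align}
Theorem \ref{t:count} then follows from
\begin{equation}\label{e:NI}
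\NN_{[E-\eta,E+\eta]}\leq2N\eta\,\Im m(E+i\eta),
\end{equation}
with $E$ the midpoint of $I$ and $\eta=\max\{|I|,N^{-2}\}$ or $\eta=\max\{|I|,N^{-1}\}$. We put $\Lambda=\ell^{29}$ and $E_0=\ell^{-12}$.

Let $|E|\leq\ell^{-13}$, and let $Q=\sup_{\eta\geq1/N}\Im m(E+i\eta)$, which is finite. For $1/N\leq\eta\leq E_0$, consider the disc of radius $\eta/2$ around $E+i\eta$. Harnack's inequality gives $\Im m\leq3Q$ on this disc, and both bounds of Theorem \ref{t:force} hold there. By the Cauchy--Riemann equations and the gradient estimate for the harmonic function $\Re m$,
\[
|\partial_\eta\Im m(E+i\eta)|=|\partial_E\Re m(E+i\eta)|\leq\frac{C\Lambda}\eta\Big(1+\sqrt{\frac Q{N\eta}}\Big).
\]
We integrate this bound, and use $\Im m\leq1/E_0$ for $\eta\geq E_0$. This gives $Q\leq E_0^{-1}+C\Lambda(\ell+\sqrt Q)$. Hence $Q\leq C\Lambda^2$, which proves \eqref{e:center}.

To prove \eqref{e:all}, we may assume by symmetry that $E\geq0$. Let $\theta=1/\ell$ and $\eta_1=\theta E_0$. For $\eta\geq\eta_1$ the bound follows from $|m|\leq1/\eta$. For $N^{-2}\leq\eta\leq\eta_1$, let $\mathbb D$ be the disc of radius $\eta/\theta$ with center $E+i(\theta\eta+\eta/\theta)$. It lies in the region $\Re z\geq-E_0$, $\theta\eta\leq\Im z\leq1$. On $\mathbb D$, Theorem \ref{t:force} and the arithmetic-geometric mean inequality give
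\[
\Re m<\theta\Im m+h(\eta),\qquad h(\eta)=\Lambda+\frac{\Lambda^2}{\theta^2N\eta}.
\]
So $m-h(\eta)$ maps $\mathbb D$ into a sector with vertex $0$ and opening $\alpha=\pi/2+\arctan\theta$. After a rotation, its power $\pi/\alpha$ takes values in the upper half-plane.

The conformal radius of $\mathbb D$ at $E+i\eta$ is at least $2(1-\theta)^2\eta$. The Schwarz--Pick lemma therefore yields
\[
\eta\,|m'(E+i\eta)|\leq\frac{\alpha}{\pi(1-\theta)^2}\,|m(E+i\eta)-h(\eta)|\leq\chi\big(|m(E+i\eta)|+h(\eta)\big),
\]
where $\chi=\frac12+2\theta$. Thus $\partial_\eta(\eta^\chi|m|)\geq-\chi\eta^{\chi-1}h(\eta)$. Integrating from $\eta$ to $\eta_1$, we find
\[
\eta^\chi|m(E+i\eta)|\leq\frac1{\eta_1}+\Lambda+\frac{C\Lambda^2\ell^2}{N}\,\eta^{\chi-1}.
\]
For $\eta\geq N^{-2}$ we have $\eta^{2\theta}\geq e^{-4}$ and $(N\eta)^{-1}\leq\eta^{-1/2}$. Hence $|m(E+i\eta)|\leq C\Lambda^2\ell^2\eta^{-1/2}$, which proves \eqref{e:all}. \qed

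\section{Intervals shorter than the spacing: Proof of Theorem \ref{t:wegner}}
\label{s:wegner}

By Lemma \ref{l:loc}(iii), we may again assume that $H$ has a regular law $\nu$. By the two previous sections, \eqref{e:center} and \eqref{e:all} then hold outside an event of negligible probability.

Let $E$ be the midpoint of $I$, and let $\ve=|I|\geq N^{-D}$. We put $\eta=N^{-2}$ for the general bound, and $\eta=N^{-1}$ for the bound near the origin. If $\ve\geq\eta$, the assertion follows from \eqref{e:center}, \eqref{e:all} and \eqref{e:NI}. If $\ve<\eta$ and $|E|>3R$, it follows from Lemma \ref{l:loc}(i). We therefore assume that $\ve<\eta$ and $|E|\leq3R$. We will prove that
\begin{equation}\label{e:compare}
\E\Im m(E+i\ve)\leq C\ell^{140}\big(\E\Im m(E+i\eta)+1\big).
\end{equation}
The expectation on the right is at most $2\ell^{61}N$ in the general case, and at most $2\ell^{61}$ near the origin. So \eqref{e:compare} and \eqref{e:NI} imply the theorem.

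Define
\[
J(H)=\sum_{j=1}^N\log\Big(1+\frac{\eta}{|\lambda_j-E-i\ve|}\Big),\qquad n(s)=\NN_{[E-s,E+s]} .
\]
A dyadic decomposition gives
\[
J\leq n(\eta)\log(1+N^D)+\sum_{k\geq0}2^{-k}\,n(2^{k+1}\eta).
\]
In the general case, \eqref{e:all} gives $n(2^k\eta)\leq2\ell^{61}2^{k/2}$. Near the origin, \eqref{e:center} gives $n(2^k\eta)\leq\min\{2\ell^{61}2^k,N\}$. In both cases $J\leq J_0:=\ell^{63}$. Hence the complement of
\[
\mathcal G=\Omega_E\cap\{J\leq J_0\}
\]
has negligible probability.

Choose $a=\pm r/2$ such that $|a-E|\geq r/2$. Fix a good vector $v$ with $|v|\leq1/\beta$, and let $T,\xi$ be given by Lemma \ref{l:transport} for the set $\mathcal A(v,a)$. We move the matrix and the energy at the same time:
\[
H_\delta=H+\delta\xi,\qquad E_\delta=E+\delta(a-E),\qquad0\leq\delta\leq\delta_0:=\frac{\eta}{32R}.
\]
Note that $\delta_0K\leq1$. We have $(H_\delta-E_\delta)v=(1-\delta)(H-E)v+\delta e$ with $|e|\leq\beta|v|\leq1$. By convexity,
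\[
|(H_\delta-E_\delta)v|^2\leq|(H-E)v|^2+1 .
\]
Put $\Delta=\xi-(a-E)$ and $q(\delta)=\det(1+\delta\,G(E+i\ve)\Delta)$. Then
\begin{equation}\label{e:move}
\gamma_{E_\delta+i\ve}(H_\delta,v)\geq e^{-1/2}\,|q(\delta)|\,\gamma_{E+i\ve}(H,v).
\end{equation}

For $H\in\mathcal G$ we have $\|\Delta\|\leq8R$. Recall that $|\det(1+A)|\leq\prod_j(1+s_j(A))$, where $s_j(A)$ are the singular values of $A$. It follows that $|q(\delta)|\leq e^{J_0}$ for all complex $\delta$ with $|\delta|\leq4\delta_0$. Since $q(0)=1$, Lemma \ref{l:nik} below shows that the average of $|q|$ over $[0,\delta_0]$ is at least $cJ_0^{-2}$.

We average \eqref{e:move} over $\delta$, integrate over $H\in\mathcal G$, and apply \eqref{e:tr} with $g=\gamma_{E_\delta+i\ve}(\cdot,v)$. This gives
\[
\int_{\mathcal G}\gamma_{E+i\ve}(H,v)\,d\nu\leq\frac{CJ_0^2}{\delta_0}\int_0^{\delta_0}\!\!\int\gamma_{E_\delta+i\ve}(H,v)\,d\nu\,d\delta .
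\]
Now we multiply by $\ve|v|^2/N$ and integrate over the good $v$ with $|v|\leq1/\beta$. By \eqref{e:gauss}, the left side becomes $\E\Im m(E+i\ve)$, up to three omitted contributions:
\begin{itemize}
\item the one from $H\notin\mathcal G$, which is negligible because $\Im m\leq N^D$;
\item the one from bad $v$ with $H\in\mathcal G$, which is at most $\ve\ell^2$ by \eqref{e:badint};
\item the one from $|v|>1/\beta$, which is negligible because $\int|v|^4\gamma_{E+i\ve}\,dv\leq3N^2\ve^{-4}$.
\end{itemize}
Consequently,
\[
\E\Im m(E+i\ve)\leq1+\frac{CJ_0^2}{\delta_0}\int_0^{\delta_0}\E\Im m(E_\delta+i\ve)\,d\delta .
\]

The energy $E_\delta$ runs over a subinterval of $[E-\eta,E+\eta]$ of length at least $\delta_0r/2=\eta/(64\ell^{14})$. By the Poisson representation of $\Im m$,
\[
\int_{E-\eta}^{E+\eta}\Im m(x+i\ve)\,dx\leq2\pi\eta\,\Im m(E+i\eta+i\ve)\leq4\pi\eta\,\Im m(E+i\eta).
\]
This proves \eqref{e:compare}, and with it Theorem \ref{t:wegner}. \qed

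\medskip

It remains to prove the lemma used above, a form of Nikolskii's inequality.

\begin{lemma}\label{l:nik}
Let $J\geq1$, and let $q$ be a polynomial with $q(0)=1$ and $|q|\leq e^J$ on the disc $|\zeta|\leq4$. Then $\int_0^1|q(x)|\,dx\geq1/(288J^2)$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $q$ at $0$ of degree $n=\lceil10J\rceil$. By Cauchy's estimates, on $[0,1]$ we have
\[
|q-P|\leq e^J4^{-n}\leq\tfrac12(n+1)^{-2}.
\]
The $k$-th orthonormal Legendre polynomial on $[0,1]$ is bounded by $\sqrt{2k+1}$. Expanding $P$ in this basis gives $1=|P(0)|\leq(n+1)^2\int_0^1|P|$. Hence $\int_0^1|q|\geq\frac12(n+1)^{-2}$, and $n+1\leq12J$.
\end{proof}

\section{Invertibility and optimality: Proof of Theorems \ref{t:inv} and \ref{t:opt}}

Let $b$ be the exponent in Theorem \ref{t:wegner}, and let $x=\max\{\ve N^{-1}\ell^{-b-1},N^{-D-2}\}$. Then
\[
\PP\big(\min_j|\lambda_j|\leq x\big)\leq\E\NN_{[-x,x]}\leq2\ell^bNx\leq\ve+\tfrac12N^{-D}.
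\]
By Lemma \ref{l:loc}(i), $\|H\|\leq\ell^3$ with probability at least $1-e^{-\ell^2}$. Both assertions of Theorem \ref{t:inv} follow, with $b+4$ in place of $b$.

For Theorem \ref{t:opt}, let $Y$ be an $N\times(N+1)$ matrix of independent standard Gaussians, and set
\[
W=YY^T,\qquad H=\frac{W-(N+1)}{\sqrt{2N(N+1)}},\qquad E_*=-\sqrt{\frac{N+1}{2N}}.
\]
The density of $W$ is proportional to $e^{-\Tr W/2}$ on the cone of positive definite matrices, so it is log-concave. Moreover $\E W=(N+1)\mathrm{Id}$ and $\Var\langle W,A\rangle=2(N+1)|A|^2$. Thus $H$ satisfies \eqref{e:cov} with $\kappa=1$, and \eqref{e:mean}.

Translating the cone by $x\,\mathrm{Id}$ shows that $\PP(\lambda_1(W)>x)=e^{-Nx/2}$. Therefore
\[
\E\NN_{[E_*,E_*+s]}\geq1-e^{-N^2s/2}.
\]
This proves the assertion for $s\leq C_0N^{-2}$, for any fixed $C_0$.

For larger $s$ we use a result of Szarek \cite{S}. For $j\leq N/2$, the $j$-th smallest singular value of an $N\times N$ standard Gaussian matrix is at most $Cj/\sqrt N$, with probability at least $1-Ce^{-cj^2}$. We apply it to the first $N$ columns of $Y$. By interlacing, $\lambda_{j-1}(W)\leq C^2j^2/N$ with the same probability. Choosing $j=\lfloor c'N\sqrt s\rfloor$ with $c'$ small, and then $C_0$ large, we find that $\NN_{[E_*,E_*+s]}\geq j-1$ with probability at least $1/2$. This completes the proof. \qed

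\end{document}
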